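\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exa}[Thm]{Example}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cs}{\mathrm{CS}}
\newcommand{\GE}{\mathcal{G}_E}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\br}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Integral invariants by elementary means]{Integral Invariants of 3-Manifolds\\ by Elementary Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives an elementary proof of the theorem of Bott and Cattaneo \cite{BC2} which attaches invariants of framed 3-manifolds to an acyclic orthogonal local system. We integrate directly over $M^n$ and make no use of the Fulton--MacPherson compactification. The proof covers every such local system, including those for which the original construction has to be corrected.
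\end{abstract}
\maketitle

\section{Introduction}\label{sec-intro}
In \cite{BC2} Bott and Cattaneo, building on \cite{AS} and \cite{BC1}, constructed invariants of framed homology 3-spheres from configuration-space integrals. The purpose of this note is to prove their main theorem from the beginning, with as little machinery as possible.

Let $M$ be a closed, connected, oriented 3-manifold, not necessarily a homology sphere, and let $f$ be a positive framing of $M$. Let $E$ be a local system on $M$ with orthogonal holonomy and with $H^*(M;E)=0$.

\begin{Thm}\label{thm-1}
The holonomy of $E$ defines a combinatorial graph complex $\GE$ with the following property. For every connected trivalent cocycle\/ $\Gamma\in\GE$, the number
\[
I_\Gamma(M,f)=A_\Gamma(M)+\phi(\Gamma)\,\cs(M,f)
\]
is an invariant of $M$, $E$ and the homotopy class of $f$. Here $A_\Gamma(M)$ is the sum of configuration-space integrals \eqref{defA} for an arbitrary Riemannian metric $g$, $\cs(M,f)$ is the Chern--Simons integral of the Levi-Civita connection of $g$, and $\phi(\Gamma)$ is the universal number \eqref{defphi}. Any other metric connection may be used as well.
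\end{Thm}

One point about $\GE$ must be made at once. Cattaneo and Shimizu \cite{CS} found that \cite{BC2} tacitly assumes $H^2(M;\Lambda^2E)=0$, or equivalently $H^1(M;\Lambda^2E)=0$. Under that assumption our proof applies to all the cocycles and integrals of \cite{BC2} as they stand. Without it the integrals of \cite{BC2} need not be defined, and the $\Theta$-graph, always a cocycle there, need not give an invariant; section \ref{sec-disc} contains examples. In general $\GE$ must therefore retain certain graphs with loops. With this correction the theorem holds for every $E$.

The argument of \cite{BC2} is completed by reference to \cite{AS} and \cite{BC1}. It rests on the compactification of the $n$-point configuration space as a manifold with corners \cite{FM,AS}, as does the all-order treatment of adjoint local systems by Kodani and Liu \cite{KL}. The faces are then sorted by their number of external edges, and a theorem of Axelrod and Singer identifies their contributions as characteristic forms. We need none of this. The integrals converge because a nonzero form pulled back from the unit sphere of $\bbR^N$ has degree less than $N$. Their variation comes from the ordinary Stokes theorem, by removing cutoffs in a suitable order. One computation in $\bbR^3$ then evaluates all the resulting terms, for $\Theta$ and the higher graphs alike. These steps make up section \ref{sec-bdry}, and section \ref{sec-inv} deduces the theorem.

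We begin with the form to be integrated. Let $C_2(M)$ be $M\times M$ with polar coordinates along the diagonal $\Delta$: in a chart, $(x,x+ru)$ is replaced by $(x,r,u)$ with $r\ge0$ and $u\in S^2$. Its boundary $S$ is the bundle of rays in $TM$. The exchange $T$ of the two points is antipodal on $S$, and it acts on $F=E\boxtimes E$ by exchanging the factors. A form is \emph{odd} if $T^*$ changes its sign. We write $\one$ for the flat section of $E\otimes E$ dual to the scalar product.

Fix a metric $g$ and a compatible connection $D$. Locally on $S$, complete the unit vector $u$ to a positive orthonormal frame $(e_1,e_2,u)$ and put $\eta=\frac1{4\pi}d\br{e_1}{De_2}$. Rotating $(e_1,e_2)$ changes $\br{e_1}{De_2}$ by a closed form, so $\eta$ is a global closed form on $S$. In a positive orthonormal frame of $TM$ we may write $Dv=dv+v\times\theta$, with $\theta$ an $\bbR^3$-valued 1-form. Since $\br{e_1}{e_2\times\theta}=\br\theta u$, we obtain
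\begin{equation}\label{eta}
\eta=\nu(u)+\frac1{4\pi}\,d\br\theta u,
\end{equation}
where $\nu$ is the invariant area form of $S^2$ with integral 1. In particular $\eta$ is odd.

Let $K\subset\Lambda^2E\subset E\otimes E$ be the sum of the irreducible subsystems of $\Lambda^2E$ with nonzero $H^1$, and let $L$ be its orthogonal complement in $\Lambda^2E$. By complete reducibility and Poincar\'e duality,
\begin{equation}\label{HL}
H^1(M;L)=H^2(M;L)=0.
\end{equation}

\begin{Def}
A \emph{propagator} is a closed odd 2-form $\omega$ on $C_2(M)$, with values in $F$, such that
\begin{equation}\label{bv}
\omega|_S=\eta\,\one+\xi
\end{equation}
for some $\xi\in\Omega^2(M;K)$. The form $\xi$ is then closed.
\end{Def}

These definitions make equal sense after multiplying all spaces by $I=[0,1]$, with coordinate $t$. In that case $g$ and $D$ live on the pullback of $TM$ to $I\times M$.

\begin{Lem}\label{lem-prop}
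Every pair $(g,D)$ on $M$ has a propagator. Given $(g,D)$ over $I\times M$, any propagators $\omega_0,\omega_1$ at the two ends extend to a propagator on $I\times C_2(M)$.
\end{Lem}

\begin{proof}
Let $\cC$ be the complex of $F$-valued forms on $C_2(M)$ whose restriction to $S$ is pulled back from $\Delta$. Both $\cC$ and its subcomplex $\Omega(M\times M;F)$ restrict onto $\Omega(M;E\otimes E)$. The kernels compute $H^*(C_2(M),S;F)$ and $H^*(M\times M,\Delta;F)$, which agree by excision. So $H^*(\cC)=H^*(M\times M;F)=0$, by the five lemma and the K\"unneth formula. The odd part of $\cC$ is then acyclic too. It maps onto $\Omega(M;\Lambda^2E)$ and hence onto $\Omega(M;L)$. By \eqref{HL}, the kernel $\cK$ of the map to $\Omega(M;L)$ has $H^2(\cK)=H^3(\cK)=0$.

Let $\lambda$ be any odd extension of $\eta\one$ to $C_2(M)$. Then $d\lambda$ is a cocycle of $\cK$, so $d\lambda=d\alpha$ with $\alpha\in\cK$, and $\lambda-\alpha$ is a propagator.

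On $I\times S$ we have $\eta=\eta_0+d\mu$ with $\mu=\int_0^t\iota_{\partial_t}\eta$. Extend $\mu\one$ to an odd form $\hat\mu$ on $I\times C_2(M)$ that vanishes at $t=0$. Then $\omega_1-\omega_0-d\hat\mu|_{t=1}$ is a cocycle of $\cK$, so it equals $d\gamma$ with $\gamma\in\cK$. The required extension is $\omega_0+d(\hat\mu+t\gamma)$.
\end{proof}

\section{The boundary formula}\label{sec-bdry}
For $y_1,\dots,y_q\in\bbR^3$ put $u_{ij}=(y_j-y_i)/|y_j-y_i|$. All the convergence we need is contained in the following

\begin{Lem}\label{lem-L1}
Any wedge product $\sigma$ of components of the $du_{ij}$ has locally integrable coefficients on $(\bbR^3)^q$. Equivalently, by translation invariance, this holds on the subspace $\bbR^{3q-3}=\{y_1=0\}$.
\end{Lem}

\begin{proof}
We use induction on $q$, the case $q=1$ being trivial. Near a configuration whose points are not all equal, the points split into two nonempty groups that stay apart. The $u_{ij}$ joining the two groups are smooth there. The other factors make up two forms in separate variables, so induction and Fubini's theorem apply.

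Only the origin of $\bbR^{3q-3}$ remains. Now $\sigma$ is pulled back from $S^{3q-4}$, so it is zero unless its degree $k$ is at most $3q-4$. Its coefficients are homogeneous of degree $-k$. They are integrable on the sphere by the first step, and $\int_0^1r^{-k}\,r^{3q-4}\,dr<\infty$.
\end{proof}

Call a real form, defined off the diagonals of $I\times M^n$, \emph{admissible} if locally on $I\times M^n$ it is a finite sum of products of smooth forms and of pullbacks of smooth forms on $I\times C_2(M)$ by the maps $(t,x_i,x_j)$. Any finite subset of $M$ lies in one, possibly disconnected, chart, so we can always use the same chart for all the points. There a smooth form on $I\times C_2(M)$ is a polynomial in $dt$, $dx_i$, $du_{ij}$ and $dr=\br{u_{ij}}{dx_j-dx_i}$ with locally bounded coefficients. By Lemma \ref{lem-L1}, admissible forms are therefore absolutely integrable on $I\times M^n$ and on each slice $\{t\}\times M^n$.

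Let $B\subset\{1,\dots,n\}$ have $q\ge2$ elements, and let $\Delta_B\cong I\times M^{n-q+1}$ be the diagonal on which the $x_i$, $i\in B$, have a common value $x$. Let $S_B\to\Delta_B$ be the bundle of normal rays, with fiber $S^{3q-4}$, oriented as the boundary of a tube around $\Delta_B$. In a chart substitute
\begin{equation}\label{subst}
x_i=x+\eps y_i\quad(i\in B),\qquad y_{\min B}=0.
\end{equation}
As $\eps\to0$, an admissible form $\beta$ tends almost everywhere to a form $\beta_B$ pulled back from $S_B$. Indeed, a factor belonging to a pair $i,j\in B$ becomes its restriction to $I\times S$, pulled back by $(t,x,u_{ij}(y))$. In the other factors one just puts $x_i=x$ for $i\in B$. This description does not depend on the chart, and $\beta_B$ is integrable on $S_B$ by Lemma \ref{lem-L1}, applied to the fiber and to the base.

\begin{Prop}\label{prop-stokes}
If $\beta$ is a closed admissible form of degree $3n$, then
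\[
\int_{\{1\}\times M^n}\beta-\int_{\{0\}\times M^n}\beta=\sum_{|B|\ge2}\int_{S_B}\beta_B.
\]
\end{Prop}

\begin{proof}
Embed $M$ in a Euclidean space and let $r_B^2$ be the sum of the squared distances between the points $x_i$, $i\in B$. Choose a smooth function $\chi:[0,\infty)\to[0,1]$ equal to 0 on $[0,\frac12]$ and to 1 on $[1,\infty)$. Put $\chi_B=\chi(r_B^2/\eps_B^2)$, with a separate parameter $\eps_B>0$ for each $B$. The form $\beta\prod_B\chi_B$ is smooth on $I\times M^n$, so Stokes' theorem gives
\[
\int_{\partial I\times M^n}\beta\prod_B\chi_B=\sum_B\int_{I\times M^n}d\chi_B\wedge\beta\prod_{B'\ne B}\chi_{B'}.
\]
Now let the parameters tend to zero \emph{one at a time, smaller sets first}. By dominated convergence the left side tends to $\int_{\partial I\times M^n}\beta$.

Consider the term $B$ on the right. The cutoffs that come before $\chi_B$ disappear by dominated convergence, leaving $\int d\chi_B\wedge\psi\beta$, where $\psi$ is the product of the later ones. These include $\chi_{B\cup\{k\}}$ for every $k\notin B$. Hence, on the support of the integrand and for all small $\eps=\eps_B$, the points outside $B$ stay a fixed distance away from the points in $B$. The factors of $\beta$ that join the two groups are thus uniformly bounded.

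Use a partition of unity and make the substitution \eqref{subst}. Then $y$ stays bounded on the support, and $r_B^2/\eps^2$ converges, with its derivatives, to a positive definite quadratic form $Q_x(y)$. The integrand is a combination of wedge products of coordinate differentials, of components of the $du_{ij}(y)$ with $i,j\in B$, and of components of the $du_{kl}$ with $k,l\notin B$. These products do not depend on $\eps$, and they are locally integrable by Lemma \ref{lem-L1} and Fubini's theorem. Their coefficients are uniformly bounded, are supported in a fixed compact set, and converge almost everywhere. So the term tends to the integral of $d\chi(Q_x(y))\wedge\psi|_{\Delta_B}\,\beta_B$ over the normal bundle of $\Delta_B$.

Since $\beta_B$ has top degree on $S_B$, and $\chi(Q_x)$ goes from 0 to 1 along each ray, this integral equals $\int_{S_B}\psi|_{\Delta_B}\,\beta_B$. Finally, no later set is contained in $B$, so $\psi\to1$ almost everywhere on $\Delta_B$ as the remaining parameters tend to zero.
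\end{proof}

It remains to integrate products of the forms $\eta$ along the fibers of $S_B$. Take $B=\{1,\dots,q\}$, and orient the fiber as the unit sphere in the space of the variables $(y_2,\dots,y_q)$. For an edge $e$ from $i$ to $j$, put $u_e=u_{ij}$ and let $\eta_e$ be the corresponding pullback of $\eta$ from $I\times S$. Let $R$ be the curvature of $D$, regarded like $\theta$ as an $\bbR^3$-valued form, so that $p_1=\br RR/4\pi^2$ is the Pontrjagin form on $I\times M$.

\begin{Lem}\label{lem-loc}
Let $H$ be a graph on the vertices $1,\dots,q$, $q\ge2$, with oriented edges, no loops, and all valences at most three. The fiber integral of $\prod_{e\in H}\eta_e$ vanishes except in two cases.
\begin{enumerate}
\item If $q=2$ and $H$ is a single edge, which we orient from $1$ to $2$, it equals $1$.
\item If $H$ is trivalent, it equals $c(H)\,p_1$, where
\[
c(H)=\frac1{12}\sum_{\{e,e'\}}\int_{S^{3q-4}}\br{u_e}{u_{e'}}\prod_{e''\ne e,e'}\nu(u_{e''})
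\]
and the sum is over unordered pairs of distinct edges.
\end{enumerate}
\end{Lem}

\begin{proof}
Fix a point of $I\times M$ and choose a positive orthonormal frame in which $\theta$ vanishes at that point. Over this point \eqref{eta} reads
\[
\eta_e=\nu(u_e)+\br R{u_e}/4\pi.
\]

Suppose $H$ is trivalent. It has $3q/2$ edges and the fiber has dimension $3q-4$, so exactly two edges $e,e'$ must contribute their curvature term. The matrix $\int u_e^au_{e'}^b\prod\nu(u_{e''})$ commutes with $SO(3)$, so it is the scalar given by one third of its trace. This proves (2).

Suppose now that some vertex $v$ has valence at most two. If $q=2$, the integrals for zero, one and two edges are $0$, $1$ and $\pm\frac1{2\pi}\int\nu\,\br Ru=0$. If $q\ge3$, regard the fiber as the space of configurations modulo translations and dilations, and use this freedom to normalize the points other than $y_v$. Then $y_v$ runs over $\bbR^3$. If $v$ has valence at most one, the integrand has degree at most two in $dy_v$ and the integral is zero. If $v$ has valence two, we may orient its edges as $a\to v\to b$, where possibly $a=b$; as $\eta$ is odd, this affects only the sign. The reflection $y_v\mapsto y_a+y_b-y_v$ exchanges $u_{av}$ and $u_{vb}$. It preserves the integrand and reverses the orientation, so the integral is again zero.
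\end{proof}

\section{The invariants}\label{sec-inv}

\begin{Def}\label{def-G}
A \emph{decorated graph} is a finite graph, loops and multiple edges allowed, with oriented edges and with vertices $1,\dots,n$ of valence at least three. Each vertex $i$ carries a $\pi_1(M)$-invariant tensor $\rho_i$ with one factor $E$ for each half-edge at $i$. The space $\GE$ is spanned over $\bbR$ by the decorated graphs, subject to the following relations.
\begin{enumerate}
\item A graph is linear in each $\rho_i$.
\item Reversing an edge, or transposing two vertex numbers, changes the sign.
\item If there is a loop at $i$, the two factors of $\rho_i$ belonging to it may be projected orthogonally from $E\otimes E$ to $K$.
\end{enumerate}
The degree of a graph is twice the number of edges minus $3n$.
\end{Def}

Since the first cohomology of a local system is that of $\pi_1(M)$, the subsystem $K$, and with it $\GE$, depends only on the holonomy representation.

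If the edge $e$ is not a loop, use (2) to make it run from 1 to 2. Let $\Gamma/e$ be the graph in which $e$ is shrunk to a new first vertex, decorated by the contraction of $\rho_1\otimes\rho_2$ along $e$; the other vertices keep their order. Summing over the edges that are not loops, put
\[
\delta\Gamma=\sum_e\Gamma/e.
\]
This respects the relations and raises the degree by one. Up to an overall minus sign, its effect on the ordering of the vertices is to move the head of $e$ to the front and delete it. Two edges that can be contracted in succession may be oriented so that the head of neither lies on the other. Deleting the two heads in the two possible orders then gives opposite signs and the same tensors. Hence $\delta^2=0$.

Given a propagator, put $\omega_e=\omega(x_i,x_j)$ for an edge from $i$ to $j\ne i$, and $\omega_e=\xi(x_i)$ for a loop at $i$. Define
\begin{equation}\label{defA}
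\omega_\Gamma=\Bigl\langle\bigotimes_i\rho_i,\ \prod_e\omega_e\Bigr\rangle,\qquad
A_\Gamma(M)=A_\Gamma(\omega)=\int_{M^n}\omega_\Gamma.
\end{equation}
The form $\omega_\Gamma$ is closed and admissible, and it has degree $3n$ when $\Gamma$ is trivalent. Its integrals over $M^n$ and over $I\times M^n$ respect the relations of $\GE$, because $\omega$ is odd, $M$ has odd dimension, and $\xi$ takes values in $K$. For a trivalent graph without loops put
\begin{equation}\label{defphi}
\phi(\Gamma)=-c(\Gamma)\,\Bigl\langle\bigotimes_i\rho_i,\ \bigotimes_e\one\Bigr\rangle,
\end{equation}
and put $\phi(\Gamma)=0$ if $\Gamma$ has a loop. We extend $A_\Gamma$ and $\phi$ linearly.

\begin{Rem}
If $H^1(M;\Lambda^2E)=0$, then $K=0$. Our propagators are then exactly the forms $\hat\eta$ of \cite{BC2}, and \eqref{defA} is the integral defined there, since compactifying adds only a set of measure zero. Graphs with loops vanish, so $\delta$ contracts only the edges called regular in \cite{BC2}, and with the same signs. Thus every cocycle of \cite{BC2} is a cocycle here.
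\end{Rem}

\begin{Prop}\label{prop-var}
For a connected trivalent graph\/ $\Gamma$ and a propagator $\omega$ on $I\times C_2(M)$,
\begin{equation}\label{var}
A_\Gamma(\omega_1)-A_\Gamma(\omega_0)=\int_{I\times M^{n-1}}\omega_{\delta\Gamma}-\phi(\Gamma)\int_{I\times M}p_1.
\end{equation}
\end{Prop}

\begin{proof}
Apply Proposition \ref{prop-stokes} to $\beta=\omega_\Gamma$. By \eqref{bv}, each edge joining two distinct vertices of $B$ contributes $\eta_e\one+\xi$ to $\beta_B$. Expand the product, and in each term let $H$ be the graph on $B$ formed by the edges that carry $\eta_e\one$. All other factors come from $\Delta_B$, so Lemma \ref{lem-loc} leaves only two kinds of terms. In both, $I\times M$ and the fiber have even dimension, so for $B=\{1,\dots,q\}$ the orientation of $S_B$ is the product of those of base and fiber.

In the first kind $H$ is a single edge $e$ and $B$ consists of its ends. Renumbering changes this term and $\Gamma/e$ by the same sign, so we may suppose that $e$ runs from 1 to 2. The fiber integral is 1, the tensor $\one$ contracts $\rho_1\otimes\rho_2$ along $e$, and the edges parallel to $e$ carry $\xi$, as loops should. The term is therefore $\int\omega_{\Gamma/e}$, and these terms add up to $\int\omega_{\delta\Gamma}$.

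In the second kind $H$ is trivalent. As $\Gamma$ is connected and trivalent, this means that $H=\Gamma$ and that $\Gamma$ has no loops. The term is then $-\phi(\Gamma)\int p_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1}]
Make $f$ orthonormal by the Gram--Schmidt process, and regard $\theta$ as the connection matrix in this frame. By definition
\[
\cs(M,f)=-\frac1{8\pi^2}\int_M\Tr\Bigl(\theta\,d\theta+\frac23\theta^3\Bigr).
\]
Take two choices $(g_i,D_i,\omega_i,f_i)$, $i=0,1$, with $f_0$ homotopic to $f_1$. Join the metrics linearly, orthonormalize the homotopy of framings, and join the connection matrices linearly in the resulting frame. Lemma \ref{lem-prop} then joins the propagators. On $I\times M$ the Chern--Simons integrand is a primitive of $p_1$, so $\cs$ changes by $\int_{I\times M}p_1$. If $\delta\Gamma=0$, then by \eqref{var} $A_\Gamma$ changes by $-\phi(\Gamma)\int_{I\times M}p_1$. Hence $I_\Gamma$ is the same for both choices. It is also preserved by isomorphisms of $(M,E,f)$, since these carry one set of choices to another.
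\end{proof}

\begin{Exa}
For the $\Theta$-graph, with its three edges running from 1 to 2, each of the three integrals in $c(\Theta)$ equals 1. So $\phi(\Theta)=-\br{\rho_1}{\rho_2}/4$, the value found in \cite{BC2}. For any trivalent $\Gamma$, the map $y\mapsto-y$ reverses the orientation of $S^{3n-4}$ and multiplies the integrand of $c(\Gamma)$ by $(-1)^{3n/2}$. So we also recover the vanishing of $\phi(\Gamma)$ when $n/2$ is even.
\end{Exa}

\section{Discussion}\label{sec-disc}
The following examples are not needed for the proof. They show that neither the term $\xi$ in \eqref{bv} nor the loops in $\GE$ can be omitted in general.

\begin{Exa}\label{exa-xi}
Let $M=M_0\#M_1$, where the groups $\pi_1(M_i)$ are finite and act orthogonally on a space $V$. Suppose that their fixed subspaces $V_0,V_1$ are complementary but not orthogonal. The cohomology of the punctured $M_i$ injects into $H^*(S^2;V)$, with image $V_i$ in degree 0 and $V_i^\perp$ in degree 2. By the Mayer--Vietoris sequence the resulting local system $E$ is acyclic.

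Trivialize $E$ on the neck, so that a propagator takes values in $\operatorname{End}V$ there. Let $\Sigma$ be a cross-section of the neck, oriented as the boundary of the $M_0$ side. For $x$ in the neck, $\int_{y\in\Sigma}\omega(x,y)$ has one value $P$ when $x$ is on the $M_0$ side of $\Sigma$, and another value $P'$ when $x$ is on the $M_1$ side. Stokes' theorem gives $P-P'=1$. Since the vectors of $V_i$ extend flatly over the $M_i$ side, it also gives $PV_1=0$ and $P'V_0=0$. So $P$ is the projection onto $V_0$ along $V_1$.

Let $\Sigma'$ be a parallel cross-section on the $M_1$ side of $\Sigma$. The diagonal of $\Sigma\times\Sigma'$ is homologous to the sum of the two factors. As $\omega$ is odd, its integral over this diagonal is $P-(P')^{\mathsf T}=1+P-P^{\mathsf T}$. Letting $\Sigma'$ tend to $\Sigma$ and taking antisymmetric parts, we find
\[
\int_\Sigma\xi=P-P^{\mathsf T}\ne0.
\]
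Thus no propagator has $\xi=0$, contrary to Lemma 1.2 of \cite{BC2}. This happens even for an integral homology sphere: take two Poincar\'e spheres and $V=\bbR^6$, with $\pi_1(M_i)$ acting on the 3-plane $V_i^\perp$ by the rotations of an icosahedron.
\end{Exa}

\begin{Exa}
In Example \ref{exa-xi} take $M_0=M_1=\bbR P^3$ and $V=\mathbb C$, with the reflections $z\mapsto\bar z$ and $z\mapsto e^{2\pi i/3}\bar z$. Then $K=\Lambda^2E$ has rank one, and on the neck $\xi=\xi'J$, where $J$ is multiplication by $i$. Decorate both vertices of $\Theta$ with $\rho=\operatorname{Re}(z_1z_2z_3)$.

Let $s$ be the coordinate along the neck and $h(s)$ a function of compact support. Choose $\gamma\in\cK$ with $\gamma|_S=h\,ds\,J$, and apply \eqref{var} to $\omega+d(t\gamma)$, keeping $g$ and $D$ fixed. The loops carry $\xi+h\,dt\,ds\,J$, and applying $J$ to two factors of $\rho$ changes its sign. Therefore
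\[
A_\Theta(\omega+d\gamma)-A_\Theta(\omega)=\pm\,6\,|\rho|^2\int h\,ds\int_\Sigma\xi'.
\]
So on this rational homology sphere $A_\Theta$ takes every real value, although $\Theta$ is a cocycle once graphs with loops are discarded.
\end{Exa}

It may happen that $K\ne0$ and yet propagators with $\xi=0$ exist. Then \eqref{var} shows that $I_\Gamma$ is constant along families with $\xi=0$ for every cocycle of \cite{BC2}, which is what the argument given there yields. However, there is an obstruction in $H^1(M;K)$ to joining two such propagators by such a family, and we assert independence of all choices only for the cocycles of $\GE$.

We close by recording what has been borrowed. The form $\eta$, the decorated graphs and the use of a parameter interval come from \cite{AS,BC1,BC2}. Part (2) of Lemma \ref{lem-loc} makes explicit the invariance argument behind the theorem of Axelrod and Singer, and the treatment of vertices of low valence, including the reflection, is Kontsevich's \cite{K}. The term $\xi$, already present in the Hodge propagator of \cite{AS}, was restored to this setting in \cite{CS}; for its relation to Reidemeister torsion see \cite{L,KS}. For adjoint local systems, Kodani and Liu \cite{KL} used complexes with loops and confined $\xi$ to a subbundle, and our $K$ is a variant of their idea.

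What replaces the compactification is Lemma \ref{lem-L1} together with Proposition \ref{prop-stokes}. Finiteness was first proved, by power counting, in the first paper of \cite{AS}. Our induction follows the pattern of Epstein and Glaser \cite{EG}, and successive limits of cutoffs are familiar from the theory of residue currents \cite{CH}. Iacovino \cite{I} also avoids the compactification, by a different route: he replaces the configuration spaces with compatible systems of perturbed chains. Here the integrals are the original ones.

\begin{thebibliography}{99}
\bibitem{AS} S. Axelrod and I. M. Singer, ``Chern--Simons Perturbation Theory,'' in \emph{Proceedings of the XXth DGM Conference} (World Scientific, 1992), pp.\ 3--45; ``Chern--Simons Perturbation Theory.\ II,'' J.\ Diff.\ Geom.\ \textbf{39} (1994), 173--213.
\bibitem{BC1} R. Bott and A. S. Cattaneo, ``Integral Invariants of 3-Manifolds,'' J.\ Diff.\ Geom.\ \textbf{48} (1998), 91--133.
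\bibitem{BC2} R. Bott and A. S. Cattaneo, ``Integral Invariants of 3-Manifolds.\ II,'' J.\ Diff.\ Geom.\ \textbf{53} (1999), 1--13, math/9802062.
\bibitem{CS} A. S. Cattaneo and T. Shimizu, ``A Note on the $\Theta$-Invariant of 3-Manifolds,'' Quantum Topol.\ \textbf{12} (2021), 111--127.
\bibitem{CH} N. Coleff and M. Herrera, \emph{Les courants r\'esiduels associ\'es \`a une forme m\'eromorphe}, Lecture Notes in Math.\ \textbf{633} (Springer, 1978).
\bibitem{EG} H. Epstein and V. Glaser, ``The Role of Locality in Perturbation Theory,'' Ann.\ Inst.\ H. Poincar\'e A \textbf{19} (1973), 211--295.
\bibitem{FM} W. Fulton and R. MacPherson, ``A Compactification of Configuration Spaces,'' Ann.\ Math.\ \textbf{139} (1994), 183--225.
\bibitem{I} V. Iacovino, ``Point-Splitting Perturbative Chern--Simons I,'' arXiv:2610.40211.
\bibitem{KS} T. Kitano and T. Shimizu, ``Gluing Formula for an Invariant Related to the Chern--Simons Perturbation Theory,'' arXiv:2306.09717.
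\bibitem{KL} H. Kodani and B. Liu, ``Integral Invariants for Framed 3-Manifolds Associated to Trivalent Graphs Possibly with Self-Loops,'' arXiv:2311.02682.
\bibitem{K} M. Kontsevich, ``Feynman Diagrams and Low-Dimensional Topology,'' in \emph{First European Congress of Mathematics}, Vol.\ II, Progr.\ Math.\ \textbf{120} (Birkh\"auser, 1994), pp.\ 97--121.
\bibitem{L} C. Lescop, ``On the Cube of the Equivariant Linking Pairing for Knots and 3-Manifolds of Rank One,'' arXiv:1008.5026.
\end{thebibliography}
\end{document}
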